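# Minkowski and Ptolemy Inequalities for Positive Flag Configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simple algebraic group, and let $D$ be the Dynkin index of its principal $\mathrm{SL}_2$. Let $\Delta$ be the product of the corner minors of $G$, each weighted by half the squared length of its simple coroot. We prove that $\Delta^{1/D}$ is superadditive on the totally nonnegative unipotent monoid, and that this holds coefficient by coefficient, as in Minkowski's inequalities for mixed volumes. Equality characterizes the principal one-parameter subgroups, and no other weighting of the minors has this property. As a consequence, positive quadruples of flags satisfy a sharp Ptolemy inequality in every Lie type. In type $A_{N-1}$, the number $D$ counts the octahedra in the $N$-decomposition of a tetrahedron.

## 1. Introduction

### 1.1. Background

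Four cyclically ordered decorated flags for $\mathrm{SL}_2(\mathbb R)$ satisfy the Ptolemy relation
$$\lambda_{02}\lambda_{13}=\lambda_{01}\lambda_{23}+\lambda_{12}\lambda_{03}.$$
For $\mathrm{SL}_N$, it is replaced by $\binom{N+1}{3}$ relations, one for each octahedron of the $N$-decomposition of a tetrahedron [FG06, GTZ15, DGG16]. These are the exchange relations of a flip. Mizuno [Miz26, Section 1.4] realizes the flip by a mutation sequence along a Demazure weave, and proposes such weaves as the analogue of the $N$-decomposition in other types.

We ask what these relations imply for the variables on the six edges of the tetrahedron, which do not depend on a weave.

In type $A$, one can write the relation of each octahedron as $z+z'=1$. In the products $\prod z$ and $\prod z'$, all face variables and interior variables cancel. For positive configurations, Hölder's inequality then gives an inequality among the edge variables, with exponent $1/\binom{N+1}{3}$. We know of no such cancellation in types $D$, $E$ and $F$. We show by a different method that the inequality holds in all types, and in a stronger form.

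### 1.2. Main results

Let $G$ be a simply connected simple algebraic group over $\mathbb C$ with Chevalley generators $e_i,f_i$ $(i\in I)$, and set $x_i(a)=\exp(ae_i)$. Write $U_{>0}\subset U_{\ge0}$ for the totally positive and totally nonnegative parts of the upper unipotent subgroup $U$. Let $u\mapsto t\cdot u$ be the dilation of $U$ given by $t\cdot x_i(a)=x_i(ta)$.

Normalize the invariant form so that short coroots have squared length $2$. Let $\rho^\vee$ be the half-sum of the positive coroots, and set
$$k_i=\tfrac12(\alpha_i^\vee,\alpha_i^\vee),\qquad 2\rho^\vee=\sum_i m_i\alpha_i^\vee,\qquad D=\sum_i k_im_i .$$
The integer $D$ is the Dynkin index of the principal $\mathrm{SL}_2$:

| $A_{N-1}$ | $B_n$ | $C_n$ | $D_n$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|
| $\binom{N+1}{3}$ | $\frac{n(n+1)(2n+1)}3$ | $\frac{n(4n^2-1)}3$ | $\frac{n(n-1)(2n-1)}3$ | 28 | 156 | 156 | 399 | 1240 |

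Let $\Delta_i=\Delta_{\omega_i,w_0\omega_i}$ be the generalized corner minors, and set
$$\Delta=\prod_{i\in I}\Delta_i^{k_i}.$$

**Theorem 1.1** (= Theorems 4.2, 4.3 and 4.4).

1. For $u_1,\dots,u_m\in U_{\ge0}$, all coefficients of the polynomial
$$\Delta\bigl((t_1\cdot u_1)\cdots(t_m\cdot u_m)\bigr)-\Bigl(\sum_{j=1}^m t_j\,\Delta(u_j)^{1/D}\Bigr)^{D}\in\mathbb R[t_1,\dots,t_m]$$
are nonnegative. In particular,
$$\Delta(u_1\cdots u_m)^{1/D}\ \ge\ \Delta(u_1)^{1/D}+\dots+\Delta(u_m)^{1/D}.\tag{$*$}$$
2. Let $m\ge2$ and $u_j\in U_{>0}$. Equality holds in $(*)$ if and only if $u_j=\exp(s_j\sum_ic_ie_i)$ for some $s_j,c_i>0$.
3. Let $\mu_i$ be real numbers with $d=\sum_i\mu_im_i>0$. The function $\prod_i\Delta_i^{\mu_i/d}$ is superadditive on $U_{>0}$ if and only if $(\mu_i)$ is proportional to $(k_i)$.

For decorated flags $A=gU_-$ and $A'=g'U_-$, set $\lambda(A,A')=|\Delta(g^{-1}g')|^{1/D}$.

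**Corollary 1.2** (Ptolemy inequality). Let $A_0,A_1,A_2,A_3$ be decorated flags whose underlying flags form a positive quadruple, and write $\lambda_{ab}=\lambda(A_a,A_b)$. Then
$$\lambda_{02}\lambda_{13}\ \ge\ \lambda_{01}\lambda_{23}+\lambda_{12}\lambda_{03}.$$
Equality holds if and only if the four flags lie on a $G$-translate of the principal rational curve.

The proof has two steps. First, the weight $\sum k_i\omega_i$ is dual to $\rho^\vee$, which lies in the principal $\mathfrak{sl}_2$. This forces $\Delta$ to agree to first order, along the principal unipotent subgroup, with a multiple of the $D$-th power of an additive character of $U$.

Second, in Lusztig coordinates each coefficient of the first term in Theorem 1.1(1) is a polynomial with nonnegative coefficients, while the matching coefficient of the second term is a monomial. First-order agreement at one point then gives a global inequality.

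The second step uses the standard convexity of geometric programming [DPZ67], and the positivity it needs is due to Lusztig [Lus94] and Berenstein–Zelevinsky [BZ01]. The model for the statement is the family of Minkowski inequalities for mixed volumes and mixed discriminants [Sch14]. A Ptolemy inequality in the same direction holds in Minkowski space [RXZ26]. Other inequalities for cross ratios of positive flags appear in [LZ17].

### 1.3. Totally nonnegative matrices and Hölder's inequality

We record two consequences.

**Corollary 1.3.** Let $g$ be a totally nonnegative $N\times N$ matrix, where $N\ge2$, and let $D=\binom{N+1}{3}$. Let $P_{\rm NW},P_{\rm NE},P_{\rm SW},P_{\rm SE}$ be the products of the minors of sizes $1,\dots,N-1$ in the four corners of $g$. Then
$$(P_{\rm NW}P_{\rm SE})^{1/D}\ \ge\ (P_{\rm NE}P_{\rm SW})^{1/D}+(\det g)^{(N-1)/D}.$$

Set $p_i=k_im_i/D$, so that $\sum p_i=1$, and set $\kappa=\Delta(\exp\sum_ie_i)$.

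**Corollary 1.4.** Let $c_i\ge0$ be integrable functions on $[0,1]$. Let $u(t)$ solve $\dot u=u\sum_ic_i(t)e_i$ with $u(0)=1$. Then
$$\int_0^1\prod_ic_i(t)^{p_i}\,dt\ \le\ \Bigl(\frac{\Delta(u(1))}{\kappa}\Bigr)^{1/D}\le\ \prod_i\Bigl(\int_0^1c_i(t)\,dt\Bigr)^{p_i}.$$

The outer terms form Hölder's inequality, and both bounds are equalities for constant $c_i$.

### 1.4. Relation with volumes of local systems

The number $D$ also appears in a problem about complex flags. Bucher–Burger–Iozzi [BBI18] proved that the volume of an $\mathrm{SL}_N(\mathbb C)$-local system on a finite-volume hyperbolic $3$-manifold $M$ is at most $\binom{N+1}{3}\operatorname{Vol}(M)$. Their proof estimates each octahedron separately. One expects the bound $D\operatorname{Vol}(M)$ for every $G$, and to our knowledge this is open in types $D$, $E$ and $F$.

That problem motivated this paper, and we do not solve it. Corollary 1.2 is its counterpart for positive configurations, with the same constant and with extremal configurations on the same curve. Our proof depends on positivity and gives no bound on volumes.

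## 2. Basic setup

### 2.1. Algebraic groups and the principal subgroup

Let $H$ be the maximal torus, and let $B_-=HU_-$ be the Borel subgroup opposite to $HU$. Write $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$. Set
$$y_i(a)=\exp(af_i),\qquad \dot s_i=x_i(-1)y_i(1)x_i(-1),$$
and let $\dot w_0$ be the resulting lift of the longest element $w_0$.

Invariance of the form gives $(e_i,f_i)=k_i$ and $(\rho^\vee,\alpha_i^\vee)=k_i$. Hence
$$\varrho:=(\rho^\vee,-)=\sum_ik_i\omega_i,\qquad w_0\varrho=-\varrho,\qquad D=2(\rho^\vee,\rho^\vee).$$
Write $\mathfrak g_k$ for the $k$-eigenspace of $\operatorname{ad}\rho^\vee$.

The elements
$$e=\sum_ie_i,\qquad 2\rho^\vee,\qquad f=\sum_im_if_i$$
form a principal $\mathfrak{sl}_2$-triple [Kos59]. Let $\varphi:\mathrm{SL}_2\to G$ be the corresponding homomorphism. The image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ sends $\rho^\vee$ to $-\rho^\vee$, so it represents $w_0$. We call $\varphi(\mathrm{SL}_2)B_-/B_-$ the *principal rational curve*.

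For $t\ne0$, the dilation $u\mapsto t\cdot u$ is conjugation by $t^{\rho^\vee}$ in the adjoint group. It is polynomial in $t$, and $0\cdot u=1$.

Let $\chi_i:U\to\mathbb C$ be the homomorphism with $\chi_i(x_j(a))=\delta_{ij}a$, and set
$$\pi=\sum_ip_i\chi_i .$$
Then
$$\pi(t\cdot u)=t\,\pi(u),\qquad \pi(\exp se)=s,\qquad d\pi(\xi)=\frac{(f,\xi)}{D}\quad(\xi\in\mathfrak n).\tag{2.1}$$

### 2.2. Corner minors

The regular function $\Delta_i$ on $G$ is determined by
$$\Delta_i(n\,h\,\dot w_0^{-1}n')=\omega_i(h)\qquad(n,n'\in U_-,\ h\in H).$$
For $\mathrm{SL}_N$, it is the upper right minor of size $i$. It is invariant under $U_-$ on both sides and has no zeros on $B_-w_0B_-$. Moreover,
$$\Delta_i(hgh')=\omega_i(h)\,(w_0\omega_i)(h')\,\Delta_i(g)\qquad(h,h'\in H).$$
Since $\langle\omega_i-w_0\omega_i,\rho^\vee\rangle=m_i$, we obtain
$$\Delta_i(t\cdot u)=t^{m_i}\Delta_i(u),\qquad \Delta(t\cdot u)=t^D\Delta(u)\qquad(u\in U).\tag{2.2}$$

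### 2.3. Total positivity

For a word $\mathbf p=p^{(1)}\cdots p^{(n)}$ in $I$, write $x_{\mathbf p}(a)=x_{p^{(1)}}(a_1)\cdots x_{p^{(n)}}(a_n)$. Let $U_{\ge0}$ be the monoid generated by the $x_i(a)$ with $a\ge0$. Fix a reduced word $\mathbf i$ for $w_0$, of length $\ell$. We use the following facts.

**(P1)** [Lus94, Sections 2 and 4]. The map $x_{\mathbf i}$ is a bijection from $\mathbb R_{>0}^\ell$ onto an open subsemigroup $U_{>0}$ of $U(\mathbb R)$, which does not depend on $\mathbf i$. Its closure is $U_{\ge0}$, and $U_{>0}=U_{\ge0}\cap B_-w_0B_-$.

**(P2)** [BZ01, Theorem 5.8]. For every word $\mathbf p$, the polynomial $\Delta_i(x_{\mathbf p}(a))$ has nonnegative coefficients.

**(P3)** [Lus94, Section 2 and Theorem 8.7]. Define $U^-_{>0}$ in the same way from the $y_i$, and let $H_{>0}$ be the identity component of $H(\mathbb R)$. Then
$$G_{>0}:=U_{>0}H_{>0}U^-_{>0}=U^-_{>0}H_{>0}U_{>0}.$$
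The flags $F_-=B_-$ and $F_+=\dot w_0^{-1}B_-$ in $G/B_-$ satisfy $U_{>0}F_-=U^-_{>0}F_+$.

**Lemma 2.1.** The polynomial $\Delta_i(x_{\mathbf i}(a))$ is a monomial with positive coefficient. Moreover, $\exp e\in U_{>0}$.

*Proof.* For $a\ne0$ we have $x_j(a)\in B_-s_jB_-$. Since $\mathbf i$ is reduced, $x_{\mathbf i}$ maps $(\mathbb C^\times)^\ell$ into $B_-w_0B_-$. The polynomial therefore has no zeros on $(\mathbb C^\times)^\ell$, so it is a monomial. Its coefficient is positive by (P2).

The element $\exp e$ is the limit of $(\prod_ix_i(1/n))^n$, so it lies in $U_{\ge0}$. The Bruhat decomposition of $\mathrm{SL}_2$, transported by $\varphi$, shows that it lies in $B_-w_0B_-$. Now apply (P1). ∎

In particular, $\kappa>0$. For a real weight $\mu=\sum\mu_i\omega_i$, the function $\Delta_\mu=\prod\Delta_i^{\mu_i}$ is smooth and positive on $U_{>0}$, and $\Delta=\Delta_\varrho$.

## 3. First variation of the corner minors

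For $u\in U_{>0}$, let $\nu(u)\in U_-$ be the unique element with $u\in B_-\dot w_0^{-1}\nu(u)$. For a real weight $\mu$, let $\mu'\in\mathfrak h$ be the element dual to $w_0\mu$. Set
$$Y_\mu(u)=\operatorname{Ad}(\nu(u)^{-1})\mu'-\mu'\in\mathfrak n_- .$$
Write $Y_\mu=\sum_{k\ge1}Y_{\mu,k}$ with $Y_{\mu,k}\in\mathfrak g_{-k}$. For $\mu=\varrho$ we have $\mu'=-\rho^\vee$, and we write $Y$ and $Y_k$.

**Lemma 3.1.** Let $u\in U_{>0}$ and $t>0$.

1. For $\xi\in\mathfrak n(\mathbb R)$, we have $\frac{d}{d\varepsilon}\big|_{0}\log\Delta_\mu(u\exp\varepsilon\xi)=(Y_\mu(u),\xi)$.
2. We have $Y_\mu(t\cdot u)=\sum_kt^{-k}Y_{\mu,k}(u)$.
3. The map $Y:U_{>0}\to\mathfrak n_-$ is injective.

*Proof.* Write $u=b\,\dot w_0^{-1}\nu$ with $b\in B_-$, and set $\eta=\operatorname{Ad}(\dot w_0^{-1}\nu)\xi$. Then
$$u\exp(\varepsilon\xi)=b\,\exp(\varepsilon\eta)\,\dot w_0^{-1}\nu .$$
Factor $\exp(\varepsilon\eta)$ in $U_-HU$ and use $U\dot w_0^{-1}=\dot w_0^{-1}U_-$. The derivative in (1) is then the value of $\mu$ on the $\mathfrak h$-component of $\eta$. By invariance of the form, this value is $(\operatorname{Ad}(\nu^{-1})\mu',\xi)$. Since $(\mu',\xi)=0$, we obtain (1).

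Conjugating $u$ by $t^{\rho^\vee}$ conjugates $\nu(u)$ by the same element, and $t^{\rho^\vee}$ acts on $\mathfrak g_{-k}$ by $t^{-k}$. This gives (2).

The centralizer of $\rho^\vee$ in $U_-$ is trivial, so $Y(u)$ determines $\nu(u)$. It therefore determines the coset $B_-u$. Since $U\cap B_-=\{1\}$, it determines $u$. ∎

**Lemma 3.2.** For $s>0$, we have $\nu(\exp se)=\exp(f/s)$. Consequently,
$$Y(\exp se)=f/s,\qquad Y_{\mu,2}(\exp e)=\tfrac12[f,[f,\mu']].$$

*Proof.* For the first assertion, apply $\varphi$ to
$$\begin{pmatrix}1&s\\0&1\end{pmatrix}=\begin{pmatrix}s&0\\1&s^{-1}\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}\begin{pmatrix}1&0\\s^{-1}&1\end{pmatrix}.$$
The two formulas follow by expanding $\exp(-\operatorname{ad}f/s)\mu'$ and using $[f,\rho^\vee]=f$. ∎

**Proposition 3.3** (First-order contact). The functions $\Delta$ and $\kappa\pi^D$ on $U(\mathbb R)$ have the same value and the same differential at $\exp se$ for every $s>0$.

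*Proof.* Since $\exp se=s\cdot\exp e$, both values equal $\kappa s^D$ by (2.1) and (2.2). Consider the left-invariant vector field of $\xi\in\mathfrak n(\mathbb R)$. By Lemmas 3.1(1) and 3.2, the derivative of $\log\Delta$ along it is $(f,\xi)/s$. By (2.1), the derivative of $\log\pi^D$ along it is also $(f,\xi)/s$. These vector fields span the tangent space. ∎

## 4. Minkowski inequalities

### 4.1. The coefficientwise inequality

**Lemma 4.1.** Let $C(a)=\sum_\beta c_\beta a^\beta$ be a finite sum with all $c_\beta>0$. Let $M(a)=c\,a^\gamma$ with $c>0$ and $\gamma\in\mathbb R^n$. Suppose that $C$ and $M$ have the same value and differential at $a^0\in\mathbb R_{>0}^n$. Then $C\ge M$ on $\mathbb R_{>0}^n$. Equality holds at $a$ if and only if $(a/a^0)^\beta$ is the same for all $\beta$ in the sum.

*Proof.* The numbers $w_\beta=c_\beta(a^0)^\beta/C(a^0)$ are positive and sum to $1$. Comparing logarithmic derivatives at $a^0$ gives $\sum w_\beta\beta=\gamma$. The weighted inequality of arithmetic and geometric means gives
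$$\frac{C(a)}{C(a^0)}=\sum_\beta w_\beta\,(a/a^0)^\beta\ \ge\ (a/a^0)^\gamma=\frac{M(a)}{M(a^0)},$$
with the stated equality condition. ∎

**Theorem 4.2.** Let $u_1,\dots,u_m\in U_{\ge0}$, and write
$$\Delta\bigl((t_1\cdot u_1)\cdots(t_m\cdot u_m)\bigr)=\sum_{n_1+\dots+n_m=D}C_{\mathbf n}\,t_1^{n_1}\cdots t_m^{n_m}.$$
Then
$$C_{\mathbf n}\ \ge\ M_{\mathbf n}:=\frac{D!}{n_1!\cdots n_m!}\prod_{j=1}^m\Delta(u_j)^{n_j/D}.$$

*Proof.* The polynomial is homogeneous of degree $D$ in $t$ by (2.2). By (P1) and continuity, we may assume that $u_j=x_{\mathbf i}(a^{(j)})$ with $a^{(j)}\in\mathbb R^\ell_{>0}$. Regard $C_{\mathbf n}$ and $M_{\mathbf n}$ as functions of $a=(a^{(1)},\dots,a^{(m)})$.

Since $t_j\cdot u_j=x_{\mathbf i}(t_ja^{(j)})$, fact (P2) for the word $\mathbf i\cdots\mathbf i$ shows that $C_{\mathbf n}$ is a polynomial with nonnegative coefficients. By Lemma 2.1, $M_{\mathbf n}$ is a monomial with real exponents and positive coefficient.

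Let $a^0$ be the point at which every $u_j$ equals $\exp e$. Fix $t\in\mathbb R_{>0}^m$, and consider the three functions of $a$
$$\Delta\bigl((t_1\cdot u_1)\cdots(t_m\cdot u_m)\bigr),\qquad \kappa\Bigl(\sum_jt_j\,\pi(u_j)\Bigr)^D,\qquad \Bigl(\sum_jt_j\,\Delta(u_j)^{1/D}\Bigr)^D .$$
At $a^0$, the product in the first function is $\exp((\sum t_j)e)$. The second function is $\kappa\pi^D$ evaluated on the same product. Proposition 3.3 therefore shows that the first two functions have the same value and differential at $a^0$. Applying Proposition 3.3 with $s=1$ to each $u_j$ shows the same for the last two.

This holds for all $t\in\mathbb R^m_{>0}$, so we may compare coefficients in $t$. Thus $C_{\mathbf n}$ and $M_{\mathbf n}$ have the same value and differential at $a^0$, and Lemma 4.1 gives $C_{\mathbf n}\ge M_{\mathbf n}$. ∎

### 4.2. The equality case

**Theorem 4.3.** Let $m\ge2$ and $u_1,\dots,u_m\in U_{>0}$. Equality holds in $(*)$ if and only if $u_j=\exp(s_je')$ with $s_j>0$ and a common $e'=\sum c_ie_i$ with $c_i>0$.

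*Proof.* For such $e'$ we have $\exp se'=s\cdot\exp e'$, so equality follows from (2.2).

For the converse, first let $m=2$ and write $(u_1,u_2)=(u,u')$. By Theorem 4.2, equality forces $C_{\mathbf n}=M_{\mathbf n}$ for all $\mathbf n$. Hence equality holds for $(t_1\cdot u,\,t_2\cdot u')$ for all $t_1,t_2>0$. After dilating, we may assume that $\Delta(u)=\Delta(u')=1$.

The function
$$v\longmapsto\Delta(uv)^{1/D}-\Delta(v)^{1/D}-1$$
is nonnegative on the open set $U_{>0}$ and vanishes at $v=t\cdot u'$. Its differential therefore vanishes there. By Lemma 3.1, this says that
$$(1+t)\,Y\bigl(u\,(t\cdot u')\bigr)=t\,Y(t\cdot u')=\sum_{k\ge1}t^{1-k}\,Y_k(u')\qquad(t>0).\tag{4.1}$$
As $t\to0$, the left side tends to $Y(u)$. It follows that $Y_k(u')=0$ for $k\ge2$, and that $Y(u)=Y_1(u')=Y(u')$. Lemma 3.1(3) gives $u=u'$.

Now (4.1) reads
$$Y\bigl(u\,(t\cdot u)\bigr)=\frac{Y(u)}{1+t}=Y\bigl((1+t)\cdot u\bigr),$$
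so $u\,(t\cdot u)=(1+t)\cdot u$. Dilating gives $(s\cdot u)(t\cdot u)=(s+t)\cdot u$ for $s,t>0$. Both sides are polynomial, so this holds for all $s$ and $t$. Thus $t\mapsto t\cdot u$ is a one-parameter subgroup. Its generator is $e'=\sum\chi_i(u)e_i$, and $\chi_i(u)>0$ because every letter occurs in $\mathbf i$.

Finally, let $m>2$. Applying $(*)$ with $u_ju_{j+1}$ as a single factor shows that equality holds for each consecutive pair. Hence all the elements $\log u_j$ are positive multiples of the same $e'$. ∎

### 4.3. Uniqueness of the weight

**Theorem 4.4.** Let $\mu$ be a real weight with $d=\langle\mu,2\rho^\vee\rangle>0$. The function $\Delta_\mu^{1/d}$ is superadditive on $U_{>0}$ if and only if $\mu$ is a multiple of $\varrho$.

*Proof.* If $\mu$ is a multiple of $\varrho$, then $\Delta_\mu^{1/d}=\Delta^{1/D}$, and Theorem 4.2 applies.

Conversely, suppose that $\Delta_\mu^{1/d}$ is superadditive. By (2.2), $\Delta_\mu^{1/d}(\exp se)$ is linear in $s$, so equality holds for the pair $(\exp e,\exp te)$. Differentiating as in (4.1) gives
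$$(1+t)\,Y_\mu\bigl(\exp((1+t)e)\bigr)=\sum_{k\ge1}t^{1-k}\,Y_{\mu,k}(\exp e).$$
The left side is bounded as $t\to0$, so $Y_{\mu,2}(\exp e)=0$. Choose an order on $I$. By Lemma 3.2,
$$0=[f,[f,\mu']]=\sum_{i<j}m_im_j\bigl(\alpha_j(\mu')-\alpha_i(\mu')\bigr)[f_i,f_j].$$
The brackets $[f_i,f_j]$ for adjacent $i<j$ are linearly independent, and the others vanish. Since the Dynkin diagram is connected, all the $\alpha_i(\mu')$ are equal. Thus $\mu'$ is a multiple of $\rho^\vee$, and $\mu$ is a multiple of $\varrho$. ∎

### 4.4. An upper bound

**Proposition 4.5.** For $u\in U_{\ge0}$,
$$\Delta(u)\le\kappa\prod_i\chi_i(u)^{k_im_i}.$$
For $u\in U_{>0}$, equality holds if and only if $u=\exp\sum_i\chi_i(u)e_i$.

*Proof.* By continuity, we may take $u=x_{\mathbf i}(a)$ with $a\in\mathbb R_{>0}^\ell$. The left side is a monomial. The right side is a polynomial with nonnegative coefficients, since $\chi_i(u)$ is the sum of the $a_r$ over the positions $r$ carrying the letter $i$.

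Let $x_{\mathbf i}(a^0)=\exp e$. At $a^0$ every $\chi_i$ equals $1$. The right side therefore has value $\kappa$ and logarithmic differential $\sum k_im_i\,d\chi_i=D\,d\pi$ there. Proposition 3.3 and Lemma 4.1 give the inequality.

The equality condition of Lemma 4.1 says that $a_r/a_r^0$ depends only on the letter at position $r$. This means that $u$ is conjugate to $\exp e$ by an element of $H_{>0}$, which is the stated condition. ∎

*Proof of Corollary 1.4.* Suppose first that the $c_i$ are positive step functions, equal to $c_{ij}$ on the $j$-th of a sequence of intervals of lengths $\tau_j$. Then $u(1)=u_1\cdots u_m$ with $u_j=\exp(\tau_j\sum_ic_{ij}e_i)$. The equality case of Proposition 4.5 gives
$$(\Delta(u_j)/\kappa)^{1/D}=\tau_j\prod_ic_{ij}^{p_i}.$$
Thus $(*)$ gives the lower bound. The upper bound is Proposition 4.5, since $\chi_i(u(1))=\int c_i$.

All three terms are continuous in the $L^1$ norm of the $c_i$. For the first term this follows from Hölder's inequality. For the second it holds because the coordinates of $u(1)$ are finite sums of iterated integrals. The general case follows by approximation. ∎

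## 5. Application to flag configurations

### 5.1. Positive quadruples

We take $G/B_-$ as the space of flags and $G/U_-$ as the space of decorated flags. Set $A_-=U_-$ and $A_+=\dot w_0^{-1}U_-$. Following [FG06], a quadruple of flags is *positive* if it is a $G$-translate of
$$(F_-,\ uF_-,\ uu'F_-,\ F_+)\qquad(u,u'\in U_{>0}).\tag{5.1}$$

**Lemma 5.1.** The function $\lambda$ is $G$-invariant and symmetric. Replacing either argument $gU_-$ by $ghU_-$ with $h\in H$ multiplies it by $|\varrho(h)|^{-1/D}$. Moreover, $\lambda(uA_-,A_+)=1$ for $u\in U$.

*Proof.* Invariance is immediate, and the scaling rule follows from Section 2.2 and $w_0\varrho=-\varrho$.

For symmetry, let $g=nh\dot w_0^{-1}n'$, so that $\Delta(g)=\varrho(h)$. We have $\dot w_0h^{-1}=w_0(h)^{-1}\dot w_0^2\,\dot w_0^{-1}$, and $\dot w_0^2\in H$ has order at most two. Hence $\Delta(g^{-1})=\pm\varrho(h)$. Such elements $g$ are dense in $G$, so $|\Delta(g^{-1})|=|\Delta(g)|$ everywhere.

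The last assertion holds because $u$ fixes $A_+$ and $\Delta(\dot w_0^{-1})=1$. ∎

*Proof of Corollary 1.2.* By Lemma 5.1, changing a decoration rescales all three terms by the same factor. We may therefore take
$$(A_0,A_1,A_2,A_3)=(A_-,\ uA_-,\ uu'A_-,\ A_+).$$
Then $\lambda_{03}=\lambda_{13}=\lambda_{23}=1$, and the assertion becomes
$$\Delta(uu')^{1/D}\ge\Delta(u)^{1/D}+\Delta(u')^{1/D},$$
which is $(*)$.

If equality holds, then $u,u'\in\exp(\mathbb Re')$ by Theorem 4.3. An element of $H$ conjugates $e'$ to $e$, and it carries the quadruple into the principal rational curve.

Conversely, suppose that some $g\in G$ carries (5.1) into that curve. After composing $g$ with an element of $\varphi(\mathrm{SL}_2)$, we may assume that it fixes $F_-$ and $F_+$, so that $g\in H$. Then $\log u$ and $\log u'$ are multiples of $\operatorname{Ad}(g^{-1})e\in\mathfrak g_1$. Their coefficients $\chi_i(u)$ and $\chi_i(u')$ are positive, so equality holds by Theorem 4.3. ∎

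### 5.2. The totally nonnegative monoid

Let $G_{\ge0}$ be the closure of $G_{>0}$. For $g\in G_{\ge0}$, set
$$a=\lambda(A_-,gA_+),\quad b=\lambda(A_-,gA_-),\quad c=\lambda(A_+,gA_+),\quad d=\lambda(A_+,gA_-).$$
For $G=\mathrm{SL}_2$, these are the four entries of $g$.

**Proposition 5.2.** For every $g\in G_{\ge0}$, we have $ad-bc\ge1$.

*Proof.* By continuity, we may assume that $g=uhv$ with $u\in U_{>0}$, $h\in H_{>0}$ and $v\in U^-_{>0}$. Then $gF_-=uF_-$. By (P3), $hvF_+=u'F_-$ for some $u'\in U_{>0}$, so $gF_+=uu'F_-$.

Thus Corollary 1.2 applies to $(A_-,\,gA_-,\,gA_+,\,A_+)$. For this quadruple,
$$\lambda_{02}\lambda_{13}=ad,\qquad \lambda_{01}\lambda_{23}=bc,\qquad \lambda_{12}=\lambda_{03}=1 .$$
This gives the assertion. ∎

*Proof of Corollary 1.3.* Totally positive matrices are dense among totally nonnegative ones, so we may assume that $g$ is totally positive. All three terms are homogeneous of degree $N(N-1)/D$ in $g$, so we may also assume that $\det g=1$. For $G=\mathrm{SL}_N$, the numbers $a^D,b^D,c^D,d^D$ are $P_{\rm NW},P_{\rm NE},P_{\rm SW},P_{\rm SE}$, respectively. Now apply Proposition 5.2. ∎

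## 6. Examples

Let $G=\mathrm{SL}_3$, so that $D=4$. Write
$$u=\begin{pmatrix}1&x&z\\0&1&y\\0&0&1\end{pmatrix},\qquad w=xy-z .$$
Then $\Delta_1(u)=z$ and $\Delta_2(u)=w$. Use primes for a second element $u'\in U_{>0}$, and abbreviate $\Delta=zw$ and $\Delta'=z'w'$. We have
$$\Delta\bigl(u\,(t\cdot u')\bigr)=(z+xy't+z't^2)\,(w+x'yt+w't^2).$$
Since $xy=z+w\ge2\Delta^{1/2}$, and similarly for $u'$, the three middle coefficients satisfy
$$\begin{aligned}
xy'w+x'yz&\ \ge\ 4\,\Delta^{3/4}\Delta'^{\,1/4},\\
zw'+z'w+xyx'y'&\ \ge\ 6\,\Delta^{1/2}\Delta'^{\,1/2},\\
xy'w'+x'yz'&\ \ge\ 4\,\Delta^{1/4}\Delta'^{\,3/4}.
\end{aligned}$$
These are the inequalities of Theorem 4.2.

The individual factors satisfy no such inequality. Replacing $(x',y')$ by $(x'/\varepsilon,\varepsilon y')$ preserves $z'$ and $w'$, while $\Delta_1(uu')$ tends to $z+z'$ as $\varepsilon\to0$. Hence $\Delta_1^{1/2}$ is not superadditive, in agreement with Theorem 4.4.

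## References

[BBI18] M. Bucher, M. Burger, and A. Iozzi, *The bounded Borel class and 3-manifold groups*, Duke Math. J. **167** (2018), 3129–3169.

[BZ01] A. Berenstein and A. Zelevinsky, *Tensor product multiplicities, canonical bases and totally positive varieties*, Invent. Math. **143** (2001), 77–128.

[DGG16] T. Dimofte, M. Gabella, and A. B. Goncharov, *K-decompositions and 3d gauge theories*, J. High Energy Phys. **2016**, no. 11, 151.

[DPZ67] R. J. Duffin, E. L. Peterson, and C. Zener, *Geometric Programming: Theory and Application*, Wiley, 1967.

[FG06] V. Fock and A. Goncharov, *Moduli spaces of local systems and higher Teichmüller theory*, Publ. Math. Inst. Hautes Études Sci. **103** (2006), 1–211.

[GTZ15] S. Garoufalidis, D. P. Thurston, and C. K. Zickert, *The complex volume of SL(n,C)-representations of 3-manifolds*, Duke Math. J. **164** (2015), 2099–2160.

[Kos59] B. Kostant, *The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group*, Amer. J. Math. **81** (1959), 973–1032.

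[Lus94] G. Lusztig, *Total positivity in reductive groups*, in *Lie Theory and Geometry*, Progr. Math. **123**, Birkhäuser, 1994, 531–568.

[LZ17] G.-S. Lee and T. Zhang, *Collar lemma for Hitchin representations*, Geom. Topol. **21** (2017), 2243–2280.

[Miz26] Y. Mizuno, *Mutation sequences along weaves and amalgamation of braid varieties*, arXiv:2609.05833, 2026.

[RXZ26] F. Rott, Z.-F. Xu, and M. Zanardini, *Lorentz meets Ptolemy*, arXiv:2601.21596, 2026.

[Sch14] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
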